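\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\R}{\mathcal R}
\newcommand{\U}{\mathcal U}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ins}{{\rm in}}
\newcommand{\out}{{\rm out}}

\begin{document}

\title{Effective Hamiltonians and Phase Diagrams for Hubbard Models: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the results of Datta, Fern\'andez and Fr\"ohlich on Hubbard models at strong coupling. To any finite order, these models are unitarily equivalent to block-diagonal, exponentially summable interactions. In the Falicov-Kimball regime, the N\'eel phases and the phases of densities $1/3$, $1/4$ and $1/5$ survive at low temperature, with or without flux, under ionic hopping and under any small, exponentially decaying perturbation that respects their symmetries. We use neither quantum Pirogov-Sinai theory nor earlier work on the ground states. The Schwarz lemma bounds the contour weights, a choice of basis removes the Fermi signs, and the equality of two traces controls the competition between phases.
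\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Scope of the paper}

The main result of Datta, Fern\'andez and Fr\"ohlich \cite{DFF} has two parts: (I) a volume-independent strong-coupling expansion for Hubbard models, and (II) the stability of the resulting phase diagram when one species is much heavier than the other. Their proof rests on the quantum Pirogov-Sinai theory of \cite{DFF96}, on its two-level extension and the conjugation method of \cite{DFFR}, and on the ground-state analysis of \cite{Ken,GMMU}. Other treatments of quantum low-temperature phases \cite{BKU,BK,KU,FRU} also pass through the general Pirogov-Sinai theory.

Here we prove both parts directly. Apart from textbook facts we quote one result, the convergence theorem for a dilute polymer gas \cite{KP}.

Part (I) has become easy since 1998, and our treatment is a variant of arguments that are now standard \cite{BDL,ADHH}. The simplification concerns part (II). We keep the plan of conjugating first and expanding in space-time afterwards, but replace its main steps as follows.

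\begin{itemize}
\item[(S1)] One quadratic-form bound replaces the two-level Peierls condition and the four classes of quantum transitions. The Schwarz lemma then replaces the sums and integrals over Duhamel contours. This device is due to Yarotsky \cite{Yar}, who, building on \cite{KT}, used it for spin systems with a unique ground state at zero temperature.
\item[(S2)] Factorization of the weights, Fermi signs included, follows from grouping the creation operators in each basis vector. No sign has to be computed.
\item[(S3)] The phases are compared through the equality of two finite-volume traces. A single induction shows that all contours are small, so unstable phases and a stability criterion never appear. The expansion need not respect the symmetries. We can therefore coarse-grain, and any positive decay rate of the perturbation is allowed.
\item[(S4)] The fourth-order ground states and their Peierls condition follow from $(m-1)(m-2)\ge0$, applied to the number of ions in a cross, a plaquette and a row.
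\end{itemize}

\subsection{Models and results}

The one-band model on $\Z^d$ has the formal Hamiltonian
\begin{equation}\label{model}
H=U\sum_x n_{x+}n_{x-}-\mu_+N_+-\mu_-N_-+T,\qquad
T=-\sum_{s=\pm}\,\sum_{|x-y|=1}t^s_{xy}\,c^\dagger_{xs}c_{ys},
\end{equation}
with $U>0$ and $t^s_{yx}=\overline{t^s_{xy}}$. We put $t=\sup|t^s_{xy}|$, $t_+=\sup|t^+_{xy}|$ and $h=\mu_+-\mu_-$, and call the $+$ particles \emph{ions}.

A \emph{configuration} is an assignment of occupation numbers, and an operator is \emph{classical} if it is a function of these. Let $\A_X$ be the algebra of even operators on $X$. An \emph{interaction} is a family $\Phi_X\in\A_X$ indexed by finite connected sets. We write
\[
\Phi_\Lambda=\sum_{X\subset\Lambda}\Phi_X,\qquad
\|\Phi\|_r=\sup_x\sum_{X\ni x}e^{r|X|}\|\Phi_X\| .
\]
The periodic, exponentially decaying interactions of \cite{DFF} have finite norm for some $r>0$, once each term is shared equally among the smallest connected sets containing its support. We fix an arbitrary $r>0$.

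\paragraph{(I) The perturbation expansion.}
Let $P_X$ project onto the configurations with one particle on each site of $X$. Let $n\ge1$ and $t\le t_0(n):=re^{-4r}U/(256\,dn)$. There are interactions $K$ and $R$, given by an explicit recursion, with the following properties.

\begin{itemize}
\item[(R1)] In every finite volume, \eqref{model} is unitarily equivalent to the Hamiltonian in which $T$ is replaced by $K+R$.
\item[(R2)] Each $K_X$ commutes with $P_X$, and
\[
\|K\|_r\le 8de^{4r}t,\qquad \|R\|_r\le 4de^{4r}t\,\bigl(t/2t_0(n)\bigr)^n .
\]
On the lower band, the terms of degree at most $\min(n,4)$ are those of ordinary degenerate perturbation theory.
\end{itemize}
The same construction treats the band without doubly occupied sites and the 3-band model.

\paragraph{(II) The phases.}
Let $d\ge2$. For a rectangular box $\Lambda$ and a configuration $g$, compress $\sum_{X\cap\Lambda\ne\emptyset}\Phi_X$ to the span of the configurations equal to $g$ outside $\Lambda$. Let $\langle\cdot\rangle^g_\Lambda$ be its Gibbs state at inverse temperature $\beta$; for $\beta=\infty$ take the limit $\beta\to\infty$. We call $g$ \emph{stable with error $\epsilon$} if these states converge as $\Lambda\nearrow\Z^d$ and the limit satisfies
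\begin{equation}\label{stable}
\bigl|\langle A\rangle^g-\langle g|A|g\rangle\bigr|\le\epsilon\,|X|^{1/2}\|A\|,\qquad A\in\A_X .
\end{equation}

A \emph{symmetry} is a linear or antilinear $*$-automorphism that sends every $c_{xs}$ to a phase times $c_{\theta x,s}$, or every $c_{xs}$ to a phase times $c^\dagger_{\theta x,s}$, where $\theta$ is an isometry of $\Z^d$. \emph{Translations} are linear and of the first kind. We add to \eqref{model} a self-adjoint interaction $Q$, and assume that $T$ and $Q$ are invariant under the translations of some sublattice $p\Z^d$. The positive constants $c$ and $C$ depend only on $d$, $p$ and $r$.

\begin{itemize}
\item[(R3)] Suppose that the on-site energy has a unique minimizer, with gap $\delta$. If $\lambda:=(t+\|Q\|_{r})/\delta\le c$ and $C/\delta\le\beta\le\infty$, the corresponding constant configuration is stable with error $C(\lambda+e^{-c\beta\delta})$.
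\end{itemize}

\paragraph{The Falicov-Kimball regime.}
Now let $|t^-_{xy}|=t$ and $\mu_0\le\mu_\pm\le U-\mu_0$. To order $m=2$ or $4$, we assign to each noncritical field $h$ a set $G$ of singly occupied configurations.

For $m=2$ the critical fields are $\pm2dt^2/U$. Between them, $G$ consists of the two N\'eel configurations. Below them it consists of the all-$-$ configuration, and above them of the all-$+$ one.

For $m=4$ we take $d=2$ and a uniform flux $\phi$ for the amplitudes $t^-$. Put
\begin{gather*}
\alpha=2(1+\cos\phi),\qquad \chi=\min(1,\alpha/2),\\
(\nu_1,\nu_2,\nu_3,\nu_4)=(0,\ 5\chi,\ 4\alpha-3\chi,\ 4\alpha+6).
\end{gather*}
The critical fields are $\pm h_1,\dots,\pm h_4$, where
\begin{equation}\label{fields}
h_i=-4t^2/U+(4\nu_i+4-8\cos\phi)\,t^4/U^3 .
\end{equation}
At zero flux the brackets equal $-4,16,48,84$. The sets $G$ are:
\begin{center}
\begin{tabular}{llc}
field & positions of the ions & $|G|$\\ \hline
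$h<h_1$ & none & 1\\
$h_1<h<h_2$ & $x_1\pm2x_2\equiv{\rm const}\pmod5$ & 10\\
$h_2<h<h_3$ & a coset of $\Z(2,0)+\Z(1,2)$, or a rotated one & 8\\
$h_3<h<h_4$ & $x_1\pm x_2\equiv{\rm const}\pmod3$ & 6\\
$h_4<h\le0$ & $x_1+x_2\equiv{\rm const}\pmod2$ & 2
\end{tabular}
\end{center}
For $h>0$, interchange $+$ and $-$.

\begin{itemize}
\item[(R4)] Let $0<\delta\le\mu_0$ be at most the distance from $h$ to the critical fields of order $m$. Suppose that the on-site part of $H$, $T$ and $Q$ are invariant under a group of symmetries that acts transitively on $G$. If
\begin{equation}\label{small}
\lambda:=\frac t{\mu_0}+\frac1\delta\Bigl(\frac{t^{m+2}}{U^{m+1}}+\frac{t\,t_+}U+\|Q\|_{2r}\Bigr)\le c
\quad\text{and}\quad \frac C\delta\le\beta\le\infty,
\end{equation}
then every $g\in G$ is stable, with error $C(\lambda+e^{-c\beta\delta})$, for the interaction obtained from $H+Q$ by the conjugation of order $n=5$.
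\end{itemize}

The excluded strips thus have width $O(t^4/U^3)$ for $m=2$ and $O(t^6/U^5)$ for $m=4$. As in \cite{DFF}, boundary conditions are imposed on the transformed interaction. Section \ref{s:step} transfers the states to the original model.

In $d=2$ the symmetry hypothesis holds if $Q=0$ and both species have amplitudes of constant modulus and uniform flux. Indeed, translations, rotations, and reflections combined with complex conjugation are then symmetries after a gauge transformation.

Three points are implicit or loosely stated in \cite{DFF}.
\begin{itemize}
\item For $\delta\sim t^2/U$, condition \eqref{small} asks that $t_+/t$ be small. For $\delta\sim t^4/U^3$ it asks that $t_+/t\ll t^2/U^2$. The criterion of \cite{DFF} requires the same, once the exchange term of order $tt_+/U$ is counted among its low-to-low transitions.
\item The two chiralities of the phase of density $1/5$ are connected by a reflection, and not by rotations.
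\item Some intervals in the table can be empty. The phase of density $1/4$ occurs only for $\cos\phi>0$.
\end{itemize}
We do not treat the deformation of coexistence manifolds, which \cite{DFF} recalls from earlier work but does not use.

\section{The perturbation technique}

\subsection{Foreword}

We use local Schrieffer-Wolff steps \cite{DFFR,BDL} with the norm estimates of \cite{ADHH}. Protection zones are replaced by the notion of strong support; see \cite{DV,YL}. Nothing in this section depends on the lattice being $\Z^d$.

\subsection{Notation and a commutator bound}

Let $\{\Phi_{0Y}\}$ be a nonnegative classical interaction of finite range. Assume that no $H_{0X}=\sum_{Y\subset X}\Phi_{0Y}$ has an eigenvalue in $(0,\gamma)$, and let $P_X$ project onto its kernel.

An operator in $\A_X$ is \emph{strongly supported} in $X$ if it commutes with $\Phi_{0Y}$ for all $Y\not\subset X$. This is automatic for on-site $\Phi_0$. In general it is achieved by enlarging $X$ by the range of $\Phi_0$, which lowers the decay rate by a fixed factor. The commutator of interactions,
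\[
[A,B]_Z=\sum_{X\cup Y=Z,\ X\cap Y\ne\emptyset}[A_X,B_Y],
\]
preserves strong supports and satisfies $[A,B]_\Lambda=[A_\Lambda,B_\Lambda]$.

A site of $X\cup Y$ lies in $X$ or in $Y$, and $|X|\le e^{u|X|}/(eu)$ for $u>0$. Hence $\|[A,B]\|_{s-u}\le 4\|A\|_s\|B\|_s/(eu)$. Applying this $j$ times with $u/j$ in place of $u$, and using $(j/e)^j\le j!$, we get
\begin{equation}\label{comm}
\frac1{j!}\,\|\ad^jA\,(B)\|_{s-u}\le\Bigl(\frac{4\|A\|_s}{u}\Bigr)^j\|B\|_s .
\end{equation}

\subsection{Perturbation theory to order $n$}\label{s:step}

\begin{theorem}\label{t:conj}
Let $T$ be a self-adjoint interaction with strongly supported terms, and let $v=\|T\|_{2r}$. Suppose that $\varepsilon:=16nv/(r\gamma)\le1/2$. There are anti-self-adjoint interactions $S^1,\dots,S^n$ and self-adjoint interactions $K,R$ such that $\U_\Lambda=e^{S^n_\Lambda}\cdots e^{S^1_\Lambda}$ satisfies
\[
\U_\Lambda(H_{0\Lambda}+T_\Lambda)\U_\Lambda^*=H_{0\Lambda}+K_\Lambda+R_\Lambda
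\]
for every finite $\Lambda$, with
\[
[K_X,P_X]=0,\qquad \|K\|_r\le2v,\qquad \|R\|_r\le\varepsilon^nv .
\]
Any interaction $Q$ is transformed into an interaction $Q'$ with $\|Q'\|_r\le2\|Q\|_{2r}$.
\end{theorem}

\begin{proof}
Put $r_k=2r-kr/n$ and start from $K=0$, $R=T$. Suppose that after $k<n$ steps all terms are strongly supported, $[K_X,P_X]=0$, and
\[
\|K\|_{r_k}\le2v(1-2^{-k}),\qquad \|R\|_{r_k}\le\varepsilon^kv .
\]
With $P_X^\perp=1-P_X$, define $R^{\rm o}$ and $S=S^{k+1}$ by
\begin{align*}
R^{\rm o}_X&=P_X^\perp R_XP_X+P_XR_XP_X^\perp,\\
S_X&=H_{0X}^{-1}P_X^\perp R_XP_X-P_XR_XP_X^\perp H_{0X}^{-1}.
\end{align*}
Both are strongly supported. The operators $R^{\rm o}_X$, $R_X-R^{\rm o}_X$ and $\gamma S_X$ have norm at most $\|R_X\|$. For $X\subset\Lambda$ we have $[H_{0\Lambda},S_X]=[H_{0X},S_X]=R^{\rm o}_X$. Conjugation by $e^{S_\Lambda}$ therefore replaces $K$ and $R$ by
\[
K'=K+R-R^{\rm o},\qquad
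R'=\sum_{j\ge1}\ad^jS\Bigl(\frac{K+R}{j!}-\frac{R^{\rm o}}{(j+1)!}\Bigr).
\]
Apply \eqref{comm} with $u=r/n$. The ratio of the resulting geometric series is at most $q_k=\varepsilon^{k+1}/4$, and $\|K\|_{r_k}+2\|R\|_{r_k}\le2v$. So $\|R'\|_{r_{k+1}}\le4q_kv=\varepsilon^{k+1}v$. The bound on $K'$ is immediate, and the induction is complete. The norm of $Q$ grows at most by the factor $\prod_k(1-q_k)^{-1}\le2$.
\end{proof}

The recursion commutes with every symmetry of $\Phi_0$ and $T$. It also preserves any sum of classical on-site operators that commutes with the terms of $T$. The estimates do not use self-adjointness, so $K$ and $R$ are analytic in complex parameters of $T$.

By \eqref{comm}, the limit $A'=\lim_\Lambda\U_\Lambda A\,\U_\Lambda^*$ exists for $A\in\A_X$. Moreover
\[
\|A'-A\|\le2|X|\,\|A\|\sum_k\|S^k\|_0\le4|X|\,\|A\|\,v/\gamma .
\]
The automorphism $A\mapsto A'$ intertwines the two dynamics. An equilibrium state $\langle\cdot\rangle$ of the transformed interaction thus gives the nearby equilibrium state $A\mapsto\langle A'\rangle$ of the original one.

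\subsection{The first four orders}

Work in a finite volume $\Lambda$, and put $P=P_\Lambda$ and $\R=H_{0\Lambda}^{-1}(1-P)$. Let $K_j$ be the part of $K$ of degree $j\le n$ in $T$. If $PTP=0$, then
\begin{equation}\label{orders}
\begin{gathered}
K_1P=0,\qquad K_2P=-PT\R TP,\qquad K_3P=PT\R T\R TP,\\
K_4P=-PT\R T\R T\R TP+\tfrac12\{PT\R^2TP,\ PT\R TP\}.
\end{gathered}
\end{equation}
These are the usual formulas of degenerate perturbation theory \cite{Tak,MGY}.

To prove them, put $N=P\U^*P$, $W=\U^*PN^{-1}$ and $B=NKN^{-1}$, as operators on the range of $P$. Through degree $n$ we have $(H_0+T)W=WB$ and $PW=P$. That is, $B=PTW$ and $W=P+\R(WB-TW)$. With $D=PT\R^2TP$, iteration gives $B_1=0$ and
\[
B_2=-PT\R TP,\quad B_3=PT\R T\R TP,\quad B_4=-PT\R T\R T\R TP-DB_2 .
\]
The generator $S^k$ has degree at least $k$, $PS^kP=0$, and $S^1P=\R TP$. Hence $N=P-D/2$ through degree two, and $KP=B+\frac12[D,B_2]$ through degree four. This is \eqref{orders}.

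\section{Perturbation expansion for the one-band model}

\subsection{The transformed interaction}

Take $\Phi_{0x}=\frac U2(n_{x+}+n_{x-}-1)^2$, so that $\gamma=U/2$ and $P_X$ is as in (R2). The rest of the on-site energy is a combination of $N_+$, $N_-$ and a constant, and commutes with $\U_\Lambda$. Since $\|T\|_{2r}\le4de^{4r}t$, Theorem \ref{t:conj} and \eqref{orders} prove (R1) and (R2). For example, constant real amplitudes $t^\pm$ give on each bond the Heisenberg term
\[
\frac{2((t^+)^2+(t^-)^2)}U\Bigl(S^3_xS^3_y-\frac14\Bigr)+\frac{4t^+t^-}U\bigl(S^1_xS^1_y+S^2_xS^2_y\bigr),
\]
where $S^i_x$ now denote the spin operators. The choice $\Phi_{0x}=Un_{x+}n_{x-}$ gives the expansion for the band without double occupancy.

\subsection{Static ions}

Let $n=5$, $t_+=0$ and $|t^-_{xy}|=t$, and write $n_x=n_{x+}$. All terms commute with every $n_x$, and these numbers determine a singly occupied configuration. Hence $K_{j,X}P_X=k_{j,X}P_X$, where $k_{j,X}$ is a function of $(n_x)_{x\in X}$.

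Fix the ions in a finite $\Lambda$, and fix $N_-=|\Lambda|-N_+$. In this sector $H_0=U\sum n_{x+}n_{x-}$ has a simple lowest eigenvalue. By Theorem \ref{t:conj}, the sums $k_{j,\Lambda}=\sum_{X\subset\Lambda}k_{j,X}$ with $j\le5$ are the Taylor coefficients of the corresponding eigenvalue of $H_0+T$.

That eigenvalue is the sum of the eigenvalues near $0$ of the one-particle operator $U\hat n+\hat T$, where $\hat n={\rm diag}(n_x)$ and $\hat T=(-t^-_{xy})$. As in \cite{Ken,GMMU}, we integrate $z\,\frac d{dz}\log\det(z-U\hat n-\hat T)$ around $0$ and obtain
\[
k_{j,\Lambda}=\frac1j\operatorname*{Res}_{z=0}\Tr\bigl[(z-U\hat n)^{-1}\hat T\bigr]^j .
\]
This is a sum over closed walks of length $j$. By inclusion-exclusion in $\Lambda$, the term $k_{j,X}$ collects the walks whose set of sites is $X$. Odd orders vanish, and
\begin{equation}\label{k2}
k_2=-\frac{t^2}U\sum_{\langle xy\rangle}(n_x-n_y)^2 .
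\end{equation}

A walk of length four that makes $i$ visits to ions has residue $f(i)/U^3$, where $f=0,-1,2,-1,0$ for $i=0,\dots,4$. There are two such walks on a bond, four on a two-bond path $\langle xyz\rangle$, and eight around a plaquette $\square$. For $d=2$ and uniform flux this gives
\begin{equation}\label{k4}
k_4=\frac{t^4}{U^3}\Bigl[\sum_{\langle xy\rangle}(n_x-n_y)^2+\sum_{\langle xyz\rangle}f(n_x+2n_y+n_z)+2\cos\phi\sum_\square f\Bigl(\sum_{x\in\square}n_x\Bigr)\Bigr].
\end{equation}

\subsection{Mobile ions}

Let $k=k_2$ if $m=2$, and $k=k_2+k_4$ if $m=4$. For $0\le t_+\le t\le cU$ we claim that
\begin{equation}\label{lowband}
\bigl\|\{(K_X-k_X)P_X\}\bigr\|_r\le C\Bigl(\frac{t^{m+2}}{U^{m+1}}+\frac{t\,t_+}U\Bigr).
\end{equation}
Write $T=T^-+T^+$ according to species, and replace it by $z(T^-+z'tT^+/t_+)$. Then $\{K_XP_X\}$ is analytic, with norm at most $CU$, for $|z|\le cU/t$ and $|z'|\le1$. Its series in $z$ starts with $z^2$. Its difference from the value at $z'=0$ is therefore divisible by $z^2z'$. At $z'=0$, subtracting the terms of $k$ leaves a series divisible by $z^{m+2}$. The Schwarz lemma at $z=1$, $z'=t_+/t$ gives \eqref{lowband}.

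\section{Low-temperature phases}

\subsection{Foreword}

We cut imaginary time into slices of fixed length, as in \cite{BKU,KT,Yar} and recently, for stabilizer codes, in \cite{YLKR}. The passage from contours to polymers is classical, and so is induction on the size of contours \cite{KP84,Zah,BI}. We give these steps in full, in the reduced form that symmetry permits.

\subsection{Hypotheses and statement}

Consider a formal Hamiltonian $\sum_xE_x+\sum_XV_X$ on $\Z^d$, $d\ge2$, with the following properties.

\begin{itemize}
\item[(H1)] The $E_x\ge0$ are classical, form a $p$-periodic family, and depend only on sites within distance $p$ of $x$. For some $\kappa>0$, the set $G$ of configurations with $E_x<\kappa$ for all $x$ is finite and nonempty. All $E_x$ vanish on $G$.
\item[(H2)] There are numbers $v_X$ with $\sup_x\sum_{X\ni x}e^{r|X|}v_X\le\lambda$ such that, for all vectors $\psi$,
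\[
|\langle\psi,V_X\psi\rangle|\le v_X\Bigl\langle\psi,\Bigl(\kappa+\sum_{x\in X}E_x\Bigr)\psi\Bigr\rangle .
\]
\item[(H3)] $V$ is self-adjoint. Both $V$ and the energy differences defined by $\sum_xE_x$ are invariant under a group of symmetries. This group contains the translations of $p\Z^d$ and acts transitively on $G$.
\end{itemize}

Let $H^g_\Lambda$ be the compression of $\sum_xE_x+\sum_{X\cap\Lambda\ne\emptyset}V_X$ to the configurations equal to $g\in G$ outside the box $\Lambda$.

\begin{theorem}\label{t:stab}
There are $\lambda_0,c,C>0$, depending only on $d,p,r$, such that for $\lambda\le\lambda_0$ and $C/\kappa\le\beta\le\infty$ every $g\in G$ is stable with error $C(\lambda+e^{-c\beta\kappa})$.

Suppose also that $V$ depends analytically on parameters in a polydisc with real centre, satisfies {\rm(H2)} throughout, and satisfies {\rm(H3)} with a fixed group for real parameters. Then local expectations and the free energy are analytic in these parameters.
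\end{theorem}

By (H3), for any $g,g'\in G$ there is an isometry $\theta$ with
\begin{equation}\label{traces}
\Tr e^{-\beta H^g_\Lambda}=\Tr e^{-\beta H^{g'}_{\theta\Lambda}}\qquad\text{for all }\Lambda .
\end{equation}
Until the last step of the proof, we use (H3) only through \eqref{traces} and periodicity. Both extend to complex parameters by analytic continuation.

To study an observable $A\in\A_Y$, with $Y$ connected, we allow a \emph{source} $\xi A$ to be added to $V_Y$, where $|\xi|\le\lambda_0\kappa e^{-r|Y|}/\|A\|$. Then (H2) holds with $2\lambda_0$. We use periodicity and \eqref{traces} only without the source.

\subsection{Blocks and time slices}

\paragraph{Blocks.}
The finite set $G$ is invariant under $p\Z^d$, so its elements have a common period $p'$, which we take to be a multiple of $p$. Two of them that agree on a cube of side $p'$ are equal. By compactness, as in \cite{HS}, there is an $L_0$ with this property: if $E_y<\kappa$ whenever $|y-x|_\infty\le L_0$, then the configuration agrees with an element of $G$ within distance $p'$ of $x$. For given $d$ and $p$ there are only finitely many systems of constraints $\{E_x<\kappa\}$. So $|G|$, $p'$ and $L_0$ are bounded in terms of $d$ and $p$.

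Let $\rho>2e$ be a constant, to be fixed in Section \ref{s:sym}. Choose a multiple $L$ of $p'$ with $L\ge\max(2,L_0,4^{d+1}r^{-1}\log\rho)$, and tile $\Z^d$ by \emph{blocks} of side $L$. We index the blocks by $\Z^d$, with the maximum distance. Let $N(b)$ be the set of blocks within distance one of $b$, and $b^+$ their union. The energy $E_b=\sum_{x\in b}E_x$ depends only on $b^+$. The choice of $L$ ensures:
\begin{itemize}
\item[(B)] If $E_{b'}<\kappa$ for all blocks $b'$ within distance two of $b$, the configuration agrees on $b^+$ with an element of $G$.
\end{itemize}

Put $\hat X=\{b:b^+\cap X\ne\emptyset\}$. A connected $X$ is covered by a walk of fewer than $2|X|$ steps, and each stretch of $L$ steps contributes at most $4^d$ blocks to $\hat X$. Hence $|\hat X|\le4^d(1+2|X|/L)$, and
\begin{equation}\label{hat}
\rho^{|\hat X|}\le\rho^{4^d}e^{r|X|/2}.
\end{equation}

\paragraph{The boundary.}
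Fix $\Lambda$ and $g$, and put $\Lambda^\circ=\{b:b^+\subset\Lambda\}$. From now on $E_b$ and $V_X$ denote the compressed operators. They act only on sites of $\Lambda$, they still satisfy (H2), and $E_b=0$ for $b\notin\hat\Lambda$.

For $X$ meeting $\Lambda$, we replace $\hat X$ by its image under the nearest-point map onto the box $\hat\Lambda$. The new set is connected, is no larger, and contains $\hat X\cap\hat\Lambda$. If it lies in $\Lambda^\circ$, then $X\subset\Lambda$ and neither $V_X$ nor $\hat X$ has been changed.

\paragraph{Slices.}
Put
\[
\tau_0=\kappa^{-1}\log\rho,\qquad \lambda_0=\bigl(4L^d\rho^{4^d}\log\rho\bigr)^{-1},\qquad a=2e/\rho .
\]
For $2L^d\tau_0\le\beta<\infty$, write $\beta=M\tau$ with an integer $M\ge2L^d$ and $\tau_0\le\tau\le2\tau_0$. For $I\subset\hat\Lambda$ define
\[
\tilde F_I(z)=\sum_{J\subset I}(-1)^{|I\setminus J|}\exp\Bigl(-\tau\sum_{b\in I}E_b-\tau\sum_{\hat X\subset J}z^{|\hat X|}V_X\Bigr),
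\]
and put $\tilde F_I=\tilde F_I(1)$ and $F_I=\tilde F_I\prod_{b\notin I}e^{-\tau E_b}$.

The operator $V_X$ commutes with $E_b$ for $b\notin\hat X$, so M\"obius inversion gives $e^{-\tau H^g_\Lambda}=\sum_IF_I$. The operator $\tilde F_I$ is even and supported in $\bigcup_{b\in I}b^+$. It changes the configuration only in blocks $b$ with $N(b)\subset I$. Since the sets $\hat X$ are connected, $\tilde F_{I\cup I'}=\tilde F_I\tilde F_{I'}$ when $I$ and $I'$ are at distance at least two.

\begin{lemma}\label{l:slice}
$\|\tilde F_I\|\le a^{|I|}$.
\end{lemma}

\begin{proof}
In the exponential series, a product containing $V_{X_1},\dots,V_{X_j}$ survives the alternating sum only if $\bigcup_i\hat X_i=I$. So $\tilde F_I(z)$ is divisible by $z^{|I|}$. For $|z|=\rho$, (H2) and \eqref{hat} give
\[
-{\rm Re}\sum_{\hat X\subset J}z^{|\hat X|}V_X\le2\lambda_0\rho^{4^d}\Bigl(\kappa L^d|I|+\sum_{b\in I}E_b\Bigr)\le\frac{|I|}\tau+\sum_{b\in I}E_b .
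\]
Each of the $2^{|I|}$ exponentials therefore has norm at most $e^{|I|}$. The Schwarz lemma finishes the proof.
\end{proof}

\subsection{The weights}

Let $\LL=\Z^d\times\Z_M$ be the set of \emph{cells} $(b,j)$. Two cells are adjacent if no coordinate differs by more than one. For $\Omega\subset\LL$, let $\Omega_j$ be its section at time $j$, and let $\partial\Omega$ be the set of cells outside $\Omega$ and adjacent to it.

A \emph{history} is a sequence $(I_j,\sigma_j)_{j\in\Z_M}$. Here $I_j\subset\hat\Lambda$, the configuration $\sigma_j$ equals $g$ outside $\Lambda$, and $\sigma_{j+1}=\sigma_j$ on $b^+$ for every $b\notin I_j$. Its weight is $\prod_j\langle\sigma_{j+1}|F_{I_j}|\sigma_j\rangle$. This does not depend on the phases chosen for the vectors $|\sigma_j\rangle$. The weights add up to $\Tr e^{-\beta H^g_\Lambda}$.

Give the cell $(b,j)$ the label $g'\in G$ if $b\notin I_j$ and $\sigma_j=g'$ on $b^+$. Call all other cells \emph{bad}. Adjacent labelled cells carry the same label, because the two labels agree on a whole block. A \emph{labelling} is any assignment $\ell$ with this property and finitely many bad cells.

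Let $w^\Lambda(\ell)$ be the total weight of the histories with labelling $\ell$. If $\ell=g$ outside $\Lambda^\circ\times\Z_M$, this number does not depend on $\Lambda$. We then write it as $w(\ell)$. Thus $w$ is defined for all labellings, whatever their label at infinity.

\begin{lemma}\label{l:bound}
If $\ell$ has bad set $B$, then $|w^\Lambda(\ell)|\le\eta^{|B|}$, where $\eta=4a^{5^{-d}}$.
\end{lemma}

\begin{proof}
We have $w^\Lambda(\ell)=\sum_{(I_j)}\Tr\prod_jF_{I_j}\Pi_j$, where $I_j\subset B_j$, the product is time-ordered, and $\Pi_j$ projects onto the configurations that produce $\ell$ at the cells $(b,j)$ with $b\notin I_j$.

For such a configuration, let $D$ be the set of blocks $b\notin I_j$ with $E_b\ge\kappa$. By (B), every block of $B_j$ is within distance two of $I_j\cup D$. Since $e^{-\tau\kappa}\le a$, Lemma \ref{l:slice} gives $\|F_{I_j}\Pi_j\|\le a^{5^{-d}|B_j|}$.

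Some $j$ has $|B_j|\le|B|/M$. For this $j$ the rank of $\Pi_j$ is at most $4^{L^d|B_j|}\le2^{|B|}$. Finally, there are at most $2^{|B|}$ choices of $(I_j)$.
\end{proof}

\begin{lemma}\label{l:fact}
Let $\Omega\subset\LL$ be finite, and let $\ell=g'$ on $\partial\Omega$. Obtain $\ell^\ins$ and $\ell^\out$ from $\ell$ by putting the label $g'$ outside and inside $\Omega$, respectively. Then
\[
w^\Lambda(\ell)=
\begin{cases}
w^\Lambda(\ell^\ins)\,w^\Lambda(\ell^\out)&\text{if }g'=g,\\
w(\ell^\ins)\,w^\Lambda(\ell^\out)&\text{if }g'\ne g.
\end{cases}
\]
In the second case both sides vanish unless $\Omega\subset\Lambda^\circ\times\Z_M$.
\end{lemma}

\begin{proof}
If $(b,j)$ has label $g'\ne g$ in a history, then all blocks of $N(b)$ meet $\Lambda$, so $b\subset\Lambda$. Each cell of $\Omega$ lies between two cells of $\partial\Omega$ in every spatial direction. This proves the last assertion, and shows that in the second case the boundary plays no role inside $\Omega$.

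Describe a history by its \emph{excitations} relative to $g'$. These are the components $I'$ of each $I_j$, and the restrictions of $\sigma_j$ to the blocks $b$ on which $\sigma_j\ne g'$. Associate with them the sets $I'\times\{j\}$ and $N(b)\times\{j-1,j\}$, respectively. Each such set is connected and contains no cell labelled $g'$. It therefore lies either inside or outside $\Omega$.

Keeping only the inner, or only the outer, excitations produces two histories. At a cell $(b,j)\in\Omega$, the data consist of whether $b\in I_j$, and of $\sigma_j,\sigma_{j+1}$ on $b^+$. These data are unchanged in the first history and are those of $g'$ in the second. Outside $\Omega$ the roles are reversed. We thus have a bijection between the histories with labelling $\ell$ and the pairs with labellings $\ell^\ins,\ell^\out$.

It remains to factorize the weight. In the Fock space of $\Lambda$, choose the phases so that
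\[
|\sigma_j\rangle=O^\ins_jO^\out_j|g'\rangle ,
\]
where $O_j^\ins$ and $O_j^\out$ are monomials in $c,c^\dagger$ that create the inner and outer excitations of $\sigma_j$. Write $F_{I_j}=F^\ins F^\out$, where $F^\ins$ collects the factors belonging to $\Omega_j$. The even operator $F^\ins$ has support disjoint from those of $O^\out_j$ and $O^\out_{j+1}$, and the same holds with ``in'' and ``out'' interchanged. Put $A^\ins=O^{\ins*}_{j+1}F^\ins O^\ins_j$, and define $A^\out$ likewise. Then
\[
\langle\sigma_{j+1}|F_{I_j}|\sigma_j\rangle=\pm\langle g'|A^\ins A^\out|g'\rangle
=\pm\langle g'|A^\ins|g'\rangle\,\langle g'|A^\out|g'\rangle .
\]
The second equality holds because $A^\ins$ and $A^\out$ change the configuration in disjoint sets of blocks. A minus sign can occur only if $A^\ins$ is odd, and then the product is zero. The two factors are the matrix elements for the two histories.
\end{proof}

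\subsection{Contours and polymers}

Since $d\ge2$, the complement of a finite connected set $\Gamma\subset\LL$ has exactly one infinite component. We call the other components \emph{interiors}, and write $\overline\Gamma$ for the union of $\Gamma$ and its interiors. For an interior $\Delta$ put $\Delta^\circ=\Delta\setminus\partial\Gamma$. The complement of $\Delta^\circ$ is connected. A \emph{contour} of a labelling is a component of its bad set. The next argument is in the spirit of \cite{Tim}.

\begin{lemma}\label{l:top}
If $\Gamma$ is a contour of $\ell$, then $\ell$ is constant on the part of $\partial\Gamma$ in each component of $\LL\setminus\Gamma$.
\end{lemma}

\begin{proof}
Let $u$ be the indicator function of one label. Define a function on oriented edges as the increment of $u$ on edges touching $\Gamma$, and as zero on all other edges. On a triangle meeting $\Gamma$ it equals the increment of $u$ on all three edges, because adjacent cells of $\partial\Gamma$ have the same label. So it sums to zero around every triangle, and also around distant circles $\{b\}\times\Z_M$.

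These loops generate all cycles of $\LL$, so the function is the increment of a potential. The potential is constant on $\Gamma$, where we take it to be zero, and on each component of $\LL\setminus\Gamma$. On $\partial\Gamma$ it equals $u$.
\end{proof}

Let $\Omega$ be finite with connected complement, so that $\Gamma\subset\Omega$ implies $\overline\Gamma\subset\Omega$. Let $Z_g(\Omega)$ be the sum of $w(\ell)$ over the labellings equal to $g$ outside $\Omega$.

Call a contour \emph{external} if it lies in no interior of another one. The sets $\overline\Gamma$ of the external contours are disjoint and mutually nonadjacent. By Lemma \ref{l:top}, a path has the same label before and after crossing one of them, so all cells outside them have label $g$. Applying Lemma \ref{l:fact} to each $\overline\Gamma$, and then to each $\Delta^\circ$, we obtain
\begin{equation}\label{ext}
Z_g(\Omega)=\sum_{\{\Gamma\}\ {\rm external}}\ \prod_\Gamma\ \sum_{\ell\sim\Gamma}w(\ell)\prod_\Delta Z_{\ell(\Delta)}(\Delta^\circ).
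\end{equation}
Here $\ell\sim\Gamma$ runs over the labellings with bad set exactly $\Gamma$ and label $g$ at infinity, and $\Delta$ runs over the interiors of $\Gamma$.

Provided the denominators are nonzero, define the activities
\begin{equation}\label{act}
\zeta_g(\Gamma)=\sum_{\ell\sim\Gamma}w(\ell)\prod_{\Delta:\ \ell(\Delta)\ne g}\frac{Z_{\ell(\Delta)}(\Delta^\circ)}{Z_g(\Delta^\circ)} .
\end{equation}
For any activities $\zeta$, let $\Xi(\Omega;\zeta)$ be the sum of $\prod\zeta(\Gamma)$ over all families of disjoint, mutually nonadjacent, connected subsets of $\Omega$. Grouping such families by their external members shows that $\Xi(\cdot\,;\zeta_g)$ obeys the same recursion as $Z_g$. By induction on $|\Omega|$,
\begin{equation}\label{poly}
Z_g(\Omega)=\Xi(\Omega;\zeta_g),\qquad \Tr e^{-\beta H^g_\Lambda}=\Xi(\hat\Lambda\times\Z_M;\zeta^\Lambda_g).
\end{equation}
In the second identity, $\zeta^\Lambda_g$ is \eqref{act} with $w^\Lambda(\ell)$ in place of $w(\ell)$. The ratios are unchanged, by the last assertion of Lemma \ref{l:fact}. In particular, $\zeta_g^\Lambda=\zeta_g$ on subsets of $\Lambda^\circ\times\Z_M$.

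\paragraph{The polymer theorem \cite{KP}.}
\emph{There is $a_0=a_0(d)>0$ such that, if $|\zeta(\Gamma)|\le a_0^{|\Gamma|}$ for all $\Gamma$, then $\Xi(\Omega;\zeta)\ne0$ for all finite $\Omega$, and}
\begin{equation}\label{KP}
\log\Xi(\Omega;\zeta)=\sum_{\C\subset\Omega}\Theta(\C),\qquad
\sum_{\C\ni y}|\Theta(\C)|\,e^{|\C|}\le1\quad\text{for all }y\in\LL .
\end{equation}
\emph{The sums run over connected sets, and $\Theta(\C)$ is an analytic function of the activities of the subsets of $\C$.}

This is the theorem of \cite{KP} with both weight functions equal to $|\Gamma|$ and with clusters grouped by their union. Its hypothesis holds because the number of connected sets of a given size through a given cell grows at most exponentially. We take $a_0$ so small that also $\sum_{\Gamma:\,\overline\Gamma\ni y}a_0^{|\Gamma|}\le1$.

\subsection{Symmetry and the size of the contours}\label{s:sym}

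The \emph{width} of a set of cells is the side, in blocks, of the smallest cube containing its spatial projection. Put $c_1=18d\,4^{d-1}$ and $c_*=2c_1+10$. We now fix $\rho$ so large that $\eta\,(|G|e^{c_*})^{3^{d+1}}\le a_0$.

\begin{lemma}\label{l:ind}
With or without the source, for all $g,g'\in G$ and all finite $\Omega$ with connected complement,
\begin{equation}\label{ratio}
Z_g(\Omega)\ne0,\qquad |Z_{g'}(\Omega)|\le e^{c_*|\partial\Omega|}\,|Z_g(\Omega)| .
\end{equation}
All activities $\zeta_g(\Gamma)$ and $\zeta_g^\Lambda(\Gamma)$ are bounded by $a_0^{|\Gamma|}$.
\end{lemma}

\begin{proof}
We use induction on the width $n$ of $\Omega$, the empty set being trivial. Assume \eqref{ratio} for widths less than $n$.

If $\Gamma$ has width at most $n+3$, its sets $\Delta^\circ$ have width at most $n-1$. Also $\sum_\Delta|\partial\Delta^\circ|\le|\partial\Gamma|\le3^{d+1}|\Gamma|$, and at most $|G|^{|\partial\Gamma|}$ labellings have bad set $\Gamma$. Lemma \ref{l:bound} now bounds the activities of $\Gamma$ by $a_0^{|\Gamma|}$. For the rest of this step, set the activities of wider sets to zero. Then \eqref{poly} and \eqref{KP} hold in every region of width at most $n+3$. In particular, $Z_g(\Omega)\ne0$.

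\emph{Without the source.} The activities $\zeta_g$ are invariant under the translations of $\LL$. Put $\pi_g={\rm Re}\sum_{\C\ni0}\Theta_g(\C)/|\C|$, so that $|\pi_g|\le1$. A connected set meeting both $\Omega$ and its complement meets $\partial\Omega$. Therefore
\begin{equation}\label{surf}
\bigl|\log|Z_g(\Omega)|-\pi_g|\Omega|\bigr|\le|\partial\Omega|
\end{equation}
for regions of width at most $n+3$.

Let $\Lambda$ be any cube of $nL$ sites per side. The boxes $\Lambda^\circ\subset\hat\Lambda$ have between $n-3$ and $n+3$ blocks per side, so $|\hat\Lambda\setminus\Lambda^\circ|\le c_1n^{d-1}/3$. By \eqref{poly} and \eqref{KP}, the logarithms of $\Tr e^{-\beta H^g_\Lambda}$ and $Z_g(\Lambda^\circ\times\Z_M)$ differ by at most $M|\hat\Lambda\setminus\Lambda^\circ|$. Together with \eqref{surf} and $|\Lambda^\circ|\le n^d\le|\hat\Lambda|$, this gives
\[
\bigl|\log|\Tr e^{-\beta H^g_\Lambda}|-\pi_gMn^d\bigr|\le c_1Mn^{d-1}.
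\]
The same estimate holds for $g'$ and the cube $\theta\Lambda$. The two traces are equal by \eqref{traces}, and hence
\[
|\pi_g-\pi_{g'}|\le2c_1/n .
\]
A set of width $n$ satisfies $|\Omega|\le n|\partial\Omega|$. So \eqref{surf} yields \eqref{ratio} with the constant $2c_1+2$.

\emph{With the source.} Fix a block $o$ that meets $Y$. The source changes the activity of $\Gamma$ only if $\overline\Gamma$ meets $\{o\}\times\Z_M$. It therefore changes $\Theta(\C)$ only if
\begin{equation}\label{ray}
\C\ \text{contains a cell}\ (o+ie_1,j)\ \text{with}\ 0\le i\le|\C| .
\end{equation}
For fixed $j$, the sum of $|\Theta(\C)|$ over these sets is at most $\sum_ie^{-i}\le2$, with or without the source. At most $|\partial\Omega|$ sections $\Omega_j$ are nonempty. Thus each $\log Z_g(\Omega)$ changes by at most $4|\partial\Omega|$, and \eqref{ratio} holds with $c_*$.
\end{proof}

\subsection{The states: proof of Theorem \ref{t:stab}}

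\paragraph{Convergence.}
For boxes $\Lambda\supset Y$, consider
\[
\Psi_\Lambda(\xi)=\beta^{-1}\bigl(\log\Tr e^{-\beta(H^g_\Lambda+\xi A)}-\log\Tr e^{-\beta H^g_\Lambda}\bigr).
\]
By Lemma \ref{l:ind}, $\beta\Psi_\Lambda$ is a sum over the sets \eqref{ray}, and $|\Psi_\Lambda|\le4M/\beta\le4/\tau_0$. The sets with $|\C|\le l$ lie within $2l$ blocks of $o$, so their contribution does not depend on $\Lambda$ once $\Lambda$ is large. The other sets contribute $O(le^{-l}/\tau_0)$ to $\Psi_\Lambda$.

Thus $\Psi_\Lambda$ converges, uniformly in $\xi$ and $\beta$. Since $\Psi_\Lambda'(0)=-\langle A\rangle^g_\Lambda$, Cauchy's estimate shows that $\langle A\rangle^g_\Lambda$ converges uniformly in $\beta$, and that
\begin{equation}\label{unif}
|\langle A\rangle^g_\Lambda|\le Ce^{r|Y|}\|A\| ,
\end{equation}
also for complex parameters. The uniformity takes care of $\beta=\infty$. Analyticity of the limits follows from Vitali's theorem. The same argument applies to the free energy, since $(\beta|\Lambda|)^{-1}\log\Tr e^{-\beta H^g_\Lambda}$ is uniformly bounded by \eqref{KP}.

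\paragraph{The error.}
Let $f(z)$ be the expectation of the event $\sigma(x)\ne g(x)$ in the volume $\Lambda$, with $V$ replaced by $zV$. By \eqref{unif}, $f$ is analytic and bounded by $C$ for $|z|\le\lambda_0/\lambda$. Self-adjointness gives $f(-1)\ge0$. The Schwarz lemma, applied to $f(z)+f(-z)-2f(0)$, then gives
\[
f(1)\le f(1)+f(-1)\le2f(0)+C\lambda^2 .
\]

For $z=0$ only $I_j=\emptyset$ occurs, and all weights are nonnegative. We may then take $M=2L^d$ and $a=e^{-\beta\kappa/M}$, so that the activities are at most $(Ce^{-c\beta\kappa}a_0)^{|\Gamma|}$. By \eqref{ext} and positivity, $\Gamma$ is an external contour with probability at most $\zeta^\Lambda_g(\Gamma)$. The event $\sigma_0(x)\ne g(x)$ requires an external contour with $\overline\Gamma$ containing the cell of $x$ at time $0$. Hence $f(0)\le Ce^{-c\beta\kappa}$.

Finally, let $\Pi$ project onto $g$ in $X$. Then $\langle1-\Pi\rangle^g\le C|X|(\lambda^2+e^{-c\beta\kappa})$. For $A\in\A_X$ we have $\Pi A\Pi=\langle g|A|g\rangle\Pi$, so the Cauchy-Schwarz inequality bounds the left side of \eqref{stable} by $4\|A\|\,(\langle1-\Pi\rangle^g)^{1/2}$. This proves the theorem. \qed

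\section{Phase diagram of the one-band model}

\subsection{Order $t^0$}

Let $E_x$ be the on-site energy minus its minimum, and take $\kappa=\delta$, $V=T+Q$ and $v_X=\|V_X\|/\delta$. Here $G$ has one element, and Theorem \ref{t:stab} gives (R3).

\subsection{Reduction to the ions}

We turn to (R4). Up to a constant, the on-site energy is
\[
-hn_x+\mu_-\,{\bf1}[x\text{ empty}]+(U-\mu_-)\,{\bf1}[x\text{ doubly occupied}] .
\]
We shall write $k-hN_+$, up to a constant, as a translation-invariant sum of nonnegative local terms that vanish on $G$. We shall also show that every ion configuration not in $G$ makes some term at least $\kappa=c\delta$. Let $E_x$ consist of the terms assigned to $x$ and the two indicator terms above. Then (H1) holds.

The rest of the transformed interaction is
\[
V_X=(K_X-k_X)(1-P_X)+(K_X-k_X)P_X+R_X+Q'_X .
\]
The first summand commutes with $P_X$, and $1-P_X\le\mu_0^{-1}\sum_{x\in X}E_x$. So it satisfies (H2) with $\lambda\le Ct/\mu_0$. The other three summands are bounded in norm by \eqref{lowband} and Theorem \ref{t:conj}. Thus (H2) holds with a constant times the $\lambda$ of \eqref{small}. Since $P_X$, $k$, $K$, $R$ and $Q'$ inherit the symmetries of the model, (H3) holds too.

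Theorem \ref{t:stab} therefore gives (R4), once we have decomposed $k-hN_+$.

\subsection{Order $t^2/U$}

Put $h_c=2dt^2/U$ and share the field equally among the bonds. By \eqref{k2}, a bond with $0$, $1$ or $2$ ions has energy
\[
0,\qquad -(h_c+h)/2d,\qquad -2h/2d .
\]
The minimum is attained at $0$ ions for $h<-h_c$, at $1$ ion for $|h|<h_c$, and at $2$ ions for $h>h_c$. In each case the gap is at least $\delta/2d$. Subtracting the minimum gives the required decomposition for $m=2$.

\subsection{Order $t^4/U^3$}

The ground states at this order were found in \cite{Ken,GMMU}; see also \cite{Wat}. We derive them by counting inequalities, a method that goes back to Kanamori \cite{Kan}. As $k$ is invariant under $n_x\to1-n_x$, we may assume $h\le0$.

\paragraph{The energy.}
Let $D_i$ count the pairs of ions at squared distance $i$. We write $\equiv$ for equality up to a constant and monomials that contain two neighbouring ions. Modulo these, the three sums in \eqref{k4} are $4N_+$, $8D_2+4D_4$ and $-4N_++4D_2$. Define $\nu$ by $h=-4t^2/U+(4\nu+4-8\cos\phi)t^4/U^3$. Then
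\begin{equation}\label{energy}
k-hN_+=\frac{2t^2}UD_1+\frac{4t^4}{U^3}\,{\cal E}(\nu),\qquad {\cal E}(\nu)\equiv\alpha D_2+D_4-\nu N_+ .
\end{equation}

For integer $i$, the number $(i-1)(i-2)/2=\binom i2-i+1$ is a nonnegative integer, and it vanishes only for $i=1,2$. Let $i$ be the number of ions in a five-site cross, in a plaquette, or in a horizontal or vertical row of three sites. Summing over all positions gives three sums of nonnegative terms:
\[
\Sigma_{\rm cr}\equiv2D_2+D_4-5N_+,\qquad \Sigma_{\rm pl}\equiv D_2-4N_+,\qquad \Sigma_{\rm row}\equiv D_4-6N_+ .
\]
At the critical values we therefore have
\begin{equation}\label{cert}
\begin{aligned}
{\cal E}(\nu_1)&\equiv\alpha D_2+D_4,\\
{\cal E}(\nu_2)&\equiv\chi\Sigma_{\rm cr}+(\alpha-2\chi)D_2+(1-\chi)D_4,\\
{\cal E}(\nu_3)&\equiv\chi\Sigma_{\rm cr}+(\alpha-2\chi)\Sigma_{\rm pl}+(1-\chi)D_4,\\
{\cal E}(\nu_4)&\equiv\alpha\Sigma_{\rm pl}+\Sigma_{\rm row},
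\end{aligned}
\end{equation}
and all coefficients are nonnegative.

Between consecutive critical values, ${\cal E}(\nu)$ is a convex combination of two lines of \eqref{cert}. For $h<h_1$, we add $(h_1-h)N_+$ to the energy at $h_1$. For $h_4<h\le0$, we add to the energy at $h_4$ the term $-(h-h_4)N_+$, which up to a constant equals
\[
\frac{h-h_4}4\Bigl(\sum_{\langle xy\rangle}(1-n_x)(1-n_y)-D_1\Bigr).
\]
Its negative part, and the monomials dropped by $\equiv$, are absorbed by the first term of \eqref{energy}. Since $h-h_4\le4t^2/U$ and $t/U$ is small, each pair of neighbouring ions still costs at least $t^2/2U$. The energy is now a sum of nonnegative local terms.

\paragraph{The ground states.}
In each interval, all terms present vanish on the configurations of the table, by inspection. Conversely, call a family of terms \emph{enforced} if its coefficient in \eqref{energy} is at least $\kappa=\delta/18$. We show that the enforced terms vanish only on $G$. For $h>h_1$, the family $D_1$ is enforced. Below, coefficients refer to ${\cal E}(\nu)$.

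\begin{itemize}
\item[(i)] $\nu<\nu_1$. Here $N_+$ is enforced, so there are no ions.

\item[(ii)] $\nu_1<\nu<\nu_2$. The coefficient of $\Sigma_{\rm cr}$ is $\nu/5$, and those of $D_2$ and $D_4$ are at least $(\nu_2-\nu)/5$. So every cross contains exactly one ion. Given an ion at $0$, the cross at $(1,1)$ requires an ion at $(2,1)$ or $(1,2)$; by reflection, say at $(2,1)$. This excludes $(2,-1)$, so the cross at $(1,-1)$ requires $(1,-2)$. In the same way we get $(-2,-1)$ and $(-1,2)$. Repeating the argument at these four ions fills the lattice $x_1-2x_2\equiv0\pmod5$, which already meets every cross.

\item[(iii)] $\nu_2<\nu<\nu_3$, so $\chi=1$. The coefficients of $\Sigma_{\rm cr}$, $D_2$ and $\Sigma_{\rm pl}$ are $1$, $(\nu_3-\nu)/4$ and $(\nu-\nu_2)/4$. So every plaquette contains exactly one ion, and no cross is empty. As in (ii), we may assume ions at $0$ and $(1,2)$. The plaquettes $\{1,2\}\times\{0,1\}$ and $\{-1,0\}\times\{1,2\}$ then require ions at $(2,0)$ and $(-1,2)$. Repeating this, we find that the lines $x_2=0$ and $x_2=2$ are alternately occupied. The plaquette condition makes all odd lines empty and all even lines alternately occupied. Since no cross is empty, consecutive even lines are staggered.

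\item[(iv)] $\nu_3<\nu<\nu_4$. Since $\nu_4-\nu_3\le9$, the family $\Sigma_{\rm row}$ and at least one of $\Sigma_{\rm cr}$, $D_4$ are enforced. In either case $D_4=0$. Indeed, for two ions at distance two, the cross at their midpoint would have three ions, or the perpendicular row would have none. So every row of three sites contains exactly one ion. The configuration is then the periodic extension of a $3\times3$ permutation matrix, and these are the six configurations in the table.

\item[(v)] $\nu>\nu_4$. Both $D_1$ and $\sum(1-n_x)(1-n_y)$ are enforced. Every bond has exactly one ion, which gives the N\'eel configurations.
\end{itemize}
This completes the proof of (R4). \qed

\section{Perturbation expansion for the 3-band model}

The 3-band model has copper sites $x$ on a square lattice and an oxygen site $y$ on each of its bonds. Holes hop between neighbouring sites with amplitude $t_{pd}$. They repel each other with strengths $U_d$ and $U_p$ on a site, and $U_{pd}$ on neighbouring sites. An oxygen site lies higher in energy than a copper site by $\Delta$. Assume $U_d\ge\Delta>0$ and $U_p,U_{pd}\ge0$.

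Let $n^d_x$ and $n^p_y$ be the numbers of holes. After subtracting a constant and a multiple of the conserved total number, the classical part consists of the terms
\[
U_d\,n^d_{x+}n^d_{x-}-\tfrac\Delta2(n^d_x-1),\qquad
U_p\,n^p_{y+}n^p_{y-}+\tfrac\Delta2\,n^p_y,\qquad
U_{pd}\,n^d_xn^p_y .
\]
These are nonnegative, and we may take $\gamma=\Delta/2$. They vanish together exactly when each copper site carries one hole and the oxygen sites are empty.

A hopping term is strongly supported in its bond together with the adjacent sites. Theorem \ref{t:conj} therefore applies whenever $|t_{pd}|\le c\Delta/n$. Since $PTP=0$, the lower-band terms are again given by \eqref{orders}. The superexchange interaction of fourth-order perturbation theory, written out in \cite[Section 6]{DFF}, is thus the leading nontrivial term of an exactly equivalent, exponentially summable interaction.

\end{document}
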